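\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ar}{\rightsquigarrow}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
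\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Multiple flag varieties of finite type over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every commutative ring $R$ we determine the products of flag varieties on which $GL_n(R)$ has finitely many orbits. We count the orbits on pairs of flags over a chain ring in each case of finite type. For the other simple groups we give a finiteness criterion over Artinian local algebras in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Over a field, the Bruhat decomposition shows that two flags have only finitely many relative positions. Magyar, Weyman and Zelevinsky \cite{MWZ} found all products of flag varieties over an algebraically closed field on which $GL_n$ has finitely many orbits. Over a ring, finiteness can fail already for two flags. Onn, Prasad and Vaserstein \cite{OPV} considered two \emph{complete} flags in $R^n$, where $R$ is a local principal ideal ring of length $m$. They showed that the number of relative positions is independent of the residue field exactly when $n\le2$, or $m=1$, or $(n,m)=(3,2)$.

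We study the question that contains both results: given a commutative ring $R$, on which products of partial flag varieties does $GL_n(R)$ have finitely many orbits? The classification of \cite{MWZ} has been extended to other groups and subgroups \cite{MWZ2,Mat,BDEK,FN}, always over a field. Over local principal ideal rings there is a large literature on the related problem of classifying submodules and chains of submodules \cite{RW,Sim,RS,Sch}. In particular, the representation-finite cases of that problem, where no restriction is placed on ranks, are known \cite{Sim}. We know of no earlier classification for partial flags of prescribed ranks over a ring.

Theorem~\ref{th:main} answers the question for all $R$. It says that a ring such as $\kappa[t]/(t^m)$ \emph{behaves as one additional flag with $m$ steps}. The resulting list is Theorem~\ref{th:list}. In the cases on this list we count the orbits (Theorem~\ref{th:orbits}), and the count depends on the ring only through $m$. For example, it is the same for $\ZZ/p^m$ and for $\mathbb F_p[t]/(t^m)$. Theorem~\ref{th:groups} gives a finiteness criterion for all simple groups in residue characteristic zero. The statements are collected in Section~\ref{sec:main} and proved in Sections~\ref{sec:proofs} and~\ref{sec:groups}.

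We use parabolic bundles on the projective line. Their connection with graded invariant subspaces is due to Kussin, Lenzing and Meltzer \cite{KLM}. The main new step for $GL_n$ is to show that, in finite type, every pair of flags over a chain ring comes from a graded pair. For the other groups we adapt the principle that the global nilpotent cone is isotropic \cite{Lau,Gin}.

\section{Main results}\label{sec:main}

\subsection{Classification theorem}

A \emph{composition} of $n$ is a list $\ba=(a_1,\dots,a_p)$ of nonnegative integers with sum $n$. It is \emph{trivial} if just one part is non-zero. For a commutative ring $R$, let $\Fl_\ba(R)$ be the set of flags $0=A_0\subset\dots\subset A_p=R^n$ with $A_i/A_{i-1}$ free of rank $a_i$. A tuple $\bd=(\ba_1,\dots,\ba_k)$ of compositions of $n$ is of \emph{finite type over $R$} if $GL_n(R)$ has finitely many orbits on $\Fl_{\ba_1}(R)\times\dots\times\Fl_{\ba_k}(R)$. This is automatic if $R$ is finite or if at most one $\ba_i$ is non-trivial. When no ring is mentioned, we mean an algebraically closed field.

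A \emph{summand} of $\bd$ is a non-zero tuple of compositions of a common integer which is componentwise at most $\bd$. The Tits form is $Q(\bd)=n^2-\sum_i\dim\Fl_{\ba_i}$. We use three facts from \cite[Theorem 2.1, Proposition 3.3, Lemma 3.5]{MWZ}. A tuple of finite type has at most three non-trivial members. A tuple is of finite type if and only if $Q\ge1$ on all its summands. A triple is not of finite type if and only if it has a summand which, with zero parts deleted, is one of
\begin{equation}\label{eq:imag}
\{(1^3),(1^3),(1^3)\},\qquad\{(2^2),(1^4),(1^4)\},\qquad\{(3^2),(2^3),(1^6)\}.
\end{equation}
Here $(a^p)$ has $p$ parts equal to $a$.

A \emph{chain ring} is an Artinian local ring with principal maximal ideal $(\pi)$. Its \emph{length} is the least $m$ with $\pi^m=0$. Let $\bn_m$ be the weakly decreasing composition of $n$ into $m$ parts that differ by at most $1$.

\begin{theorem}\label{th:main}
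Let $R$ be an infinite commutative ring, and let $\ba_1,\dots,\ba_k$ be non-trivial compositions of $n$, with $k\ge2$. The tuple $(\ba_1,\dots,\ba_k)$ is of finite type over $R$ if and only if both of the following hold.
\begin{enumerate}
\item $R$ is the product of a finite ring and finitely many chain rings with infinite residue fields.
\item If $m$ is the largest length of these chain rings, then $(\ba_1,\dots,\ba_k,\bn_m)$ is of finite type over an algebraically closed field.
\end{enumerate}
\end{theorem}

For $m=1$ this is the list of \cite{MWZ}. For $m\ge2$ it forces $k=2$. Call a pair $(\bb,\bc)$ \emph{admissible} (for the given $m$) if $(\bn_m,\bb,\bc)$ is of finite type. Write $\min(\bb)$ for the least non-zero part of $\bb$.

\begin{theorem}\label{th:list}
Let $m\ge2$, and let $\bb$ and $\bc$ have $q$ and $r$ non-zero parts, where $2\le q\le r$. The pair $(\bb,\bc)$ is admissible exactly in the following cases.
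\begin{enumerate}
\item[$(D)$] $q=2$, and $r=2$ or $m=2$.
\item[$(E)$] $(q,r,m)$ is a permutation of $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
\item[$(E^{(a)})$] $q=2$, $\min(\bb)=2$, and $r=3$ or $m=3$.
\item[$(E^{(b)})$] $(q,r)=(2,3)$ and $\min(\bc)=1$; or $(q,m)=(3,2)$ and $\min(\bb)=1$.
\item[$(S)$] $q=2$ and $\min(\bb)=1$.
\end{enumerate}
\end{theorem}

\subsection{Classification of orbits}

Put $Q_m(\bb,\bc)=Q(\bn_m,\bb,\bc)$. Among the compositions $\ba$ of $n$ into $m$ parts, $Q(\ba,\bb,\bc)$ is least exactly at the rearrangements of $\bn_m$. Moreover $\bn'_m\le\bn_m$ componentwise when $n'\le n$. Hence $(\bb,\bc)$ is admissible if and only if $Q_m\ge1$ on all its summands. In that case $(\ba,\bb,\bc)$ is of finite type for \emph{every} $\ba$ with $m$ parts.

Let $R$ be a chain ring. An \emph{object} of type $(\bb,\bc)$ is a triple $(L,B,C)$, where $L$ is a free $R$-module and $B,C$ are flags in $L$ of types $\bb,\bc$. Morphisms are linear maps that respect both flags. Orbits are the same as isomorphism classes of objects. Endomorphism rings have finite length, so the Krull--Schmidt theorem holds. Put
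\[
\gamma_m(n)=\frac nm\binom m{n\bmod m}.
\]

\begin{theorem}\label{th:orbits}
Let $R$ be a chain ring of length $m$, with any residue field, and let $(\bb,\bc)$ be an admissible pair of compositions of $n$. The number of indecomposable objects of type $(\bb,\bc)$, up to isomorphism, is $\gamma_m(n)$ if $Q_m(\bb,\bc)=1$ and is zero otherwise. Consequently, the number of $GL_n(R)$-orbits on $\Fl_\bb(R)\times\Fl_\bc(R)$ is the coefficient of $x^\bb y^\bc$ in
\[
\prod\bigl(1-x^{\bb'}y^{\bc'}\bigr)^{-\gamma_m(n')}.
\]
The product is over the summands $(\bb',\bc')$ with $Q_m(\bb',\bc')=1$, and $n'$ is the sum of the parts of $\bb'$.
\end{theorem}

\begin{corollary}\label{cor}
The number of $GL_n(\ZZ/p^m)$-orbits on pairs of flags of type $(\bb,\bc)$ is independent of the prime $p$ if $(\bb,\bc)$ is admissible. Otherwise it is at least $p-2$.
\end{corollary}

\begin{example}
For two complete flags, Theorem~\ref{th:list} gives $n=2$ or $(n,m)=(3,2)$, in agreement with \cite{OPV}. In the second case $\gamma_2(1)=\gamma_2(2)=1$ and $\gamma_2(3)=3$. There are $6$ orbits with three indecomposable summands, $9$ with two, and $3$ with one, so $18$ in all.
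\end{example}

\subsection{Other groups}

Let $G$ be a simple algebraic group over an algebraically closed field $\kappa$ of characteristic zero, with maximal torus $T$. For a Levi subgroup $L\supset T$ with root system $\Phi_L$, put
\[
\delta_m(L)=\max_\nu\,\#\{\alpha\in\Phi_L^+:\ m\nmid\langle\alpha,\nu\rangle\},
\]
where $\nu$ runs over the coweight lattice of $\Phi_L$. Thus $2\delta_m(L)$ is the largest dimension of a conjugacy class of elements of order dividing $m$ in $L/Z(L)$; these dimensions are computed in \cite{Law}. For $GL_n$ the same definition gives $\dim\Fl_{\bn_m}$.

\begin{theorem}\label{th:groups}
Let $R\ne\kappa$ be an Artinian local $\kappa$-algebra with residue field $\kappa$. Let $P_1,\dots,P_k\supset T$ be proper parabolic subgroups of $G$, with $k\ge2$. Then $G(R)$ has finitely many orbits on $\prod_i(G/P_i)(R)$ if and only if $k=2$, $R\cong\kappa[t]/(t^m)$ for some $m$, and
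\begin{equation}\label{eq:crit}
\dim L/(L\cap P_1')+\dim L/(L\cap P_2')+\delta_m(L)\le\dim L/Z(L)
\end{equation}
for every Levi subgroup $T\subset L\subset G$ and all Weyl group conjugates $P_i'$ of $P_i$.
\end{theorem}

\begin{example}
For $G_2$ the flag varieties have dimensions $5$, $5$ and $6$. Also $\delta_2(G)=4$, and $\delta_m(G)\ge5$ for $m\ge3$. The proper Levi subgroups impose no condition. So the number of orbits is finite exactly when $m=2$ and both $P_i$ are maximal.
\end{example}

\begin{remark}
Theorem~\ref{th:groups} needs some hypothesis on the characteristic. If $\operatorname{char}\kappa=2$ and $R=\kappa[t]/(t^4)$, the pairs of lines $Re_1$, $R(e_1+(t^2+xt^3)e_2)$, for $x\in\kappa$, lie in distinct $SL_2(R)$-orbits. We have not determined the positive characteristics in which the criterion holds for groups other than $GL_n$.
\end{remark}

\section{Proofs of Theorems \ref{th:main}--\ref{th:orbits}}\label{sec:proofs}

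Fix $m\ge1$, the numbers of parts of $\bb$ and $\bc$ (zero parts being allowed), and an arbitrary field $\kappa$.

\subsection{Parabolic bundles}

Let $s$ be the coordinate on $\PP^1_\kappa$. By a \emph{bundle} $N$ we mean a chain of vector bundles $\dots\subset E_j\subset E_{j+1}\subset\cdots$ on $\PP^1$ with $E_{j+m}=E_j(\infty)$, together with flags $B$ and $C$ in the fibres at $0$ and $1$. The chain amounts to $E_0$ with a flag at $\infty$, whose type $\ba$ is given by $a_j=\deg E_j-\deg E_{j-1}$ for $1\le j\le m$. The \emph{type} of $N$ is the type $(\bb,\bc)$ of $(B,C)$. Its \emph{class} is $(\ba,\bb,\bc,\deg E_0)$. The shift $N(i)$ is obtained by replacing each $E_j$ with $E_{j+i}$. The natural map $N\to N(1)$ is generically bijective.

Let $\Hom(N,N')$ and $\Ext(N,N')$ be $H^0$ and $H^1$ of the sheaf of maps preserving the chains and flags. The second space classifies locally split extensions. Riemann--Roch gives
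\begin{equation}\label{eq:RR}
\dim\End(N)-\dim\Ext(N,N)=Q(\ba,\bb,\bc).
\end{equation}
A saturated subbundle and its quotient, with the induced structures, form a locally split exact sequence, and their classes add. We write $N\ar N'$ if $\Ext(N,N')\ne0$. Two observations will be used repeatedly.
\begin{enumerate}
\item[(A)] If $N\to N'$ is generically injective and $N\ar Y$, then $N'\ar Y$. If $N\to N'$ is generically surjective and $Y\ar N'$, then $Y\ar N$. Indeed, on a curve a generically surjective map of coherent sheaves is surjective on $H^1$.
\item[(B)] Let $0\to K\to N\to I\to0$ be locally split, with $N$ indecomposable and $K,I\neq0$. Then $I\ar K'$ and $I'\ar K$ for all non-zero direct summands $K'$ of $K$ and $I'$ of $I$. Otherwise $K'$ or $I'$ would split off from $N$.
\end{enumerate}

The next lemma is an elementary case of Kac's theorem for weighted projective lines \cite{CB}. Its proof begins with Ringel's argument on bricks \cite{Rin}.

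\begin{lemma}\label{lm:rigid}
An indecomposable bundle $N$ of admissible type has $\End(N)=\kappa$ and $\Ext(N,N)=0$. Each class of admissible type with $Q(\ba,\bb,\bc)=1$ contains exactly one indecomposable bundle.
\end{lemma}

\begin{proof}
We first show, by induction on the rank, that $\End(N)$ is a division algebra and $\Ext(N,N)=0$. The first statement implies the second, because $\Ext(N,N)$ is then a vector space over $\End(N)$ and \eqref{eq:RR} is positive.

Suppose the local algebra $\End(N)$ is not a division algebra. A non-zero endomorphism $f$ of least rank is then nilpotent, so $f^2=0$. Put $K=\ker f$ and $I=N/K$. Then $f$ induces a map $I\to K$. Choose an indecomposable summand $K'$ of $K$ such that $I\to K'$ is non-zero. This map is generically injective, by the minimality of the rank. Now (B) gives $I\ar K'$, and (A) gives $K'\ar K'$. This contradicts the induction hypothesis.

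Next fix a class with $Q=1$, and choose a bundle $N$ in it with $\dim\End(N)$ minimal. The middle term of a non-split extension has a smaller endomorphism algebra than the direct sum of the end terms. So $\Ext$ vanishes between different indecomposable summands of $N$. Hence $\Ext(N,N)=0$, and $\End(N)=\kappa$ by \eqref{eq:RR}.

Over $\bar\kappa$, a bundle with $\Ext(N,N)=0$ is determined by its class. Indeed, $H^1(\mathcal{E}nd\,E_0)=0$, so $E_0$ is determined by its rank and degree. The three flags then lie in the open orbit of $\operatorname{Aut}E_0$ on a triple flag variety.

Finally, let $N$ be indecomposable over $\kappa$. Each indecomposable summand of $N\otimes\bar\kappa$ has endomorphism algebra $\bar\kappa$ and no self-extensions, so it has $Q=1$. It therefore comes from one of the bundles constructed above over $\kappa$. By the Noether--Deuring theorem, $N$ is one of those bundles.
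\end{proof}

\begin{lemma}\label{lm:cycle}
Let $N_1\ar N_2\ar\dots\ar N_h$ be indecomposable bundles whose direct sum has admissible type. Then
\begin{enumerate}
\item $\Ext(N_h,N_1)=0$;
\item $\Hom(N_1,N_h)=0$ if $h\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the total rank, and prove (2) first. Suppose $f:N_1\to N_h$ is non-zero and of least rank. Put $K=\ker f$ and $I=N_1/K$. Let $I'$ be the saturation of the image, and put $J=N_h/I'$. By minimality, $I$ is indecomposable.

Since $N_1\ar N_2$, either $I\ar N_2$, or $K'\ar N_2$ for some indecomposable summand $K'$ of $K$. In the latter case $I\ar K'$ by (B). Either way we obtain a path from $I$ to $N_h$. Let $Y\ar N_h$ be its last arrow. In the same way, either $Y\ar I'$, or $Y\ar J'\ar I'$ for some indecomposable summand $J'$ of $J$. By (A), we may replace $I'$ by $I$ at the end of this path.

We obtain a cycle through $I$ which uses each of $I,K',N_2,\dots,N_{h-1},J'$ at most once. Its total type is a summand of the given type, and its total rank is smaller by at least the rank of $I'$. This contradicts (1) for a smaller total rank.

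Now suppose that (1) fails, so that the $N_i$ form a cycle. Then $h\ge2$ by Lemma~\ref{lm:rigid}. Applying (2) to arcs of the cycle gives $\Hom(N_i,N_j)=0$ for $i\ne j$. So $\bigoplus N_i$ has an endomorphism algebra of dimension $h$, and its space of self-extensions has dimension at least $h$. By \eqref{eq:RR} this contradicts admissibility.
\end{proof}

\subsection{Graded objects}

For objects $M=(L,B,C)$ and $M'=(L',B',C')$ over a chain ring $R$, put $\fh=\Hom_R(L,L')$. Let $\fh^B$ and $\fh^C$ be the submodules of maps respecting the first and the second flag. Then $\Hom(M,M')=\fh^B\cap\fh^C$, and we define
\[
\Ext(M,M')=\fh/(\fh^B+\fh^C).
\]
Let $R_0=\kappa[t]/(t^m)$, with $\deg t=1$. An object over $R_0$ is \emph{graded} if $L$ is a $\ZZ$-graded module and both flags consist of graded submodules. For graded objects the spaces $\Hom$ and $\Ext$ are graded. Direct sum decompositions of graded objects are understood to be graded.

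Let $N$ be a bundle. Split $E_0$ into line bundles by Grothendieck's theorem. Its automorphisms induce a parabolic subgroup on the fibre at $\infty$, so by the Bruhat decomposition we may split the flag at $\infty$ as well. This gives a basis $e_1,\dots,e_n$ over the affine line and integers $w_l$ such that
\[
E_j=\bigoplus_l\OO\bigl(\lfloor(j-w_l)/m\rfloor\,\infty\bigr)e_l.
\]
Fix such a basis for each bundle. Put $V=\bigoplus\kappa e_l$, and let $V_j$ be spanned by the $e_l$ with $w_l\le j$. Then $B$ and $C$ are flags in $V$. Conversely, any filtered space with two flags defines a bundle.

For two bundles put $H=\Hom(V,V')$. Let $H_j$ consist of the maps sending each $V_i$ into $V'_{i+j}$, and let $H^B,H^C$ consist of those respecting the flags. The global maps that respect the chains are the polynomials
\begin{equation}\label{eq:poly}
\varphi(s)=\sum_i\varphi_is^i,\qquad\varphi_i\in H_{-mi}.
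\end{equation}
Such a polynomial is a morphism when $\varphi(0)\in H^B$ and $\varphi(1)\in H^C$.

Define a graded object $\bar N$ on the module $\bigoplus_jV_j/V_{j-m}$. The action of $t$ is induced by $V_j\subset V_{j+1}$, and the flags are formed by the images of $B_i\cap V_j$ and $C_i\cap V_j$. Each flag has a common splitting with the filtration, so $\bar N$ is an object of the same type as $N$. The maps $\varphi(0)$ and $\varphi(1)$ differ by an element of $H_{-m}$, so they induce the same map $\bar N\to\bar N'$. We obtain an additive functor that commutes with shifts.

\begin{lemma}\label{lm:functor}
Every graded object is isomorphic to some $\bar N$, and the map $\Hom(N,N')\to\Hom(\bar N,\bar N')_0$ is surjective. If $\Ext(N,N')=0$, then $\Ext(\bar N,\bar N')_0=0$.
\end{lemma}

\begin{proof}
For the first claim, write the underlying module as $\bigoplus V_j/V_{j-m}$, and lift to $V$ a homogeneous basis splitting each of the two flags.

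The degree zero part of $\fh$ is $H_0/H_{-m}$. The degree zero parts of $\fh^B$ and $\fh^C$ are the images of $H_0\cap H^B$ and $H_0\cap H^C$. So a morphism of degree zero has representatives $f$ and $f'$ in these two spaces, and it is induced by $f+s(f'-f)$.

Suppose $\Ext(N,N')=0$. The long exact sequence in cohomology shows that evaluation at $0$ and $1$ maps the polynomials \eqref{eq:poly} onto $H/H^B\oplus H/H^C$. Given $f\in H_0$, choose $\varphi$ with $f-\varphi(0)\in H^B$ and $\varphi(1)\in H^C$. Then
\[
f=(f-\varphi(0))+(\varphi(0)-\varphi(1))+\varphi(1)\in(H_0\cap H^B)+H_{-m}+(H_0\cap H^C).\qedhere
\]
\end{proof}

The functor is full and kills no non-zero bundle. It therefore gives a bijection between isomorphism classes of indecomposable bundles and of graded indecomposables.

\begin{proposition}\label{pr:graded}
Let $U$, $U'$ and $U_i$ denote graded indecomposables of admissible types.
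\begin{enumerate}
\item Up to shift, an admissible type has $\gamma_m(n)$ graded indecomposables if $Q_m=1$, and none otherwise.
\item $\End(U)_0=\kappa$, and $\End(U)_j=0$ for $j<0$.
\item Suppose $U_1\oplus\dots\oplus U_h$ has admissible type and $\Ext(U_i,U_{i+1})_{j_i}\ne0$ for all $i\in\ZZ/h$, where $h\ge1$. Then $\sum j_i<0$.
\item Suppose $U=U'$, or $U\oplus U'$ has admissible type. If $\Hom(U,U')_i\ne0$ and $\Ext(U,U')_j\ne0$, then $j<i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $U=\bar N$, and so on.

(1) By Lemma~\ref{lm:rigid} we must count the classes with $Q=1$, modulo shifts. Such classes exist only if $Q_m=1$. In that case $\ba$ is any of the $\binom m{n\bmod m}$ rearrangements of $\bn_m$, and $\deg E_0$ is arbitrary. Shifts act freely, since the shift by $1$ increases $\sum_{j=1}^m\deg E_j$ by $n$. The shift by $m$ fixes $\ba$ and increases $\deg E_0$ by $n$. So there are $\gamma_m(n)$ orbits.

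(2) The first claim follows from $\End(N)=\kappa$. For $j<0$, a non-zero map $N\to N(j)$ would compose with $N(j)\to N$ to give a non-zero scalar. Then $N(j)\to N$ would be an isomorphism, which it is not.

(3) By Lemma~\ref{lm:functor} and (A), we have $N_i\ar N_{i+1}(j)$ for all $j\le j_i$. If $\sum j_i\ge0$, lower one $j_i$ to make the sum zero. The cycle $N_1\ar N_2(j_1)\ar N_3(j_1+j_2)\ar\dots\ar N_1$ contradicts Lemma~\ref{lm:cycle}(1).

(4) For $U=U'$ use (2) and (3). In the other case, $j\ge i$ would give both $N\ar N'(i)$ and $\Hom(N,N'(i))\ne0$. This contradicts Lemma~\ref{lm:cycle}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{th:orbits}}

Let $R$ have length $m$ and residue field $\kappa$. Identify $\gr R$ with $R_0$ by sending the class of $\pi$ to $t$. We consider filtrations of free $R$-modules of the form
\[
F^\alpha L=\bigoplus_l\pi^{\max(0,\lceil\alpha-w_l\rceil)}Re_l\qquad(\alpha\in\mathbb R),
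\]
where $(e_l)$ is a basis and the $w_l$ are real. Such a basis is called \emph{adapted}. The module $\gr L$ is free over $R_0$, and any lift of a homogeneous basis of $\gr L$ is adapted. The \emph{symbol} of a non-zero element is its leading term in $\gr L$.

A \emph{filtered object} is an object with such a filtration, in which each of the two flags is split by some adapted basis. The two bases may differ. Every object admits such a filtration, for instance with all $w_l=0$. If $M$ is a filtered object, then $\gr M$ is a direct sum of real shifts of graded indecomposables. For filtered objects $M,M'$, the modules $\gr\fh$, $\gr\fh^B$ and $\gr\fh^C$ are the corresponding modules for $\gr M$ and $\gr M'$.

By lifting bases, we see that every graded object $U$ has a \emph{lift}, that is, a filtered object $\tilde U$ with $\gr\tilde U\cong U$. Fix a lift of each graded indecomposable, compatibly with shifts.

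\begin{proposition}\label{pr:lift}
Every object $M$ of admissible type is isomorphic to a direct sum of the chosen lifts. Any two lifts of a graded indecomposable of admissible type are isomorphic.
\end{proposition}

\begin{proof}
Choose a filtration on $M$ for which $U=\gr M$ has the least possible $\dim_\kappa\End(U)$, counting endomorphisms of all degrees. Write $U=\bigoplus U_i$ with $U_i$ indecomposable, and put $\bigoplus\tilde U_i=(L,B,C)$. Let $\fh=\End_R(L)$. Lifting bases that split the flags, we obtain
\[
M\cong(L,B,gC),\qquad g\in1+F^{>0}\fh.
\]

\emph{Step 1: a normal form for $g$.} We may replace $g$ by $(1-\beta)g(1-\beta')$, where $\beta\in F^\alpha\fh^B$, $\beta'\in F^\alpha\fh^C$ and $\alpha>0$. Modulo $F^{>\alpha}\fh$, this subtracts $\beta+\beta'$ from $g$. Only finitely many degrees occur, and we treat them in increasing order. In this way we arrange that
\[
g=1+\sum_l\xi_l,
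\]
where each $\xi_l$ maps a single summand $\tilde U_{i}$ to a single summand $\tilde U_{j}$ and has a symbol of degree $\alpha_l>0$. We can also arrange that these symbols are linearly independent in $\Ext(U,U)$.

By Proposition~\ref{pr:graded}(3), $\Ext(U_i,U_i)$ lies in negative degrees. So $i\ne j$ for each $\xi_l$. In particular, Step 1 gives $g=1$ for any filtration with $\gr M$ indecomposable, which proves the second assertion. For the first, we must show that the sum is empty. Suppose it is not.

\emph{Step 2: changing the filtration.} Draw an arrow $i\to j$ whenever $\Ext(U_i,U_j)\ne0$, weighted by the largest degree $\epsilon_{ij}$ in this space. Real shifts cancel along a cycle, so by Proposition~\ref{pr:graded}(3) every cycle has negative weight. Let $\sigma_i$ be the largest weight of a path starting at $i$, the empty path included. Then $\epsilon_{ij}+\sigma_j-\sigma_i\le0$ for every arrow.

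For $0\le\tau\le1$, raise the filtration degrees on each $\tilde U_i$ by $\tau\sigma_i$. The degree of $\xi_l$ becomes $\alpha_l+\tau(\sigma_j-\sigma_i)$. This is positive at $\tau=0$ and non-positive at $\tau=1$. Take the first $\tau$ at which one of these degrees vanishes.

For the new filtration, $g$ lies in $F^0\fh$ and has symbol $1+\xi$. Here $\xi$ is the sum of the symbols of those $\xi_l$ whose new degree is zero. It raises the old degree, so it is nilpotent. Hence $g$ is a filtered automorphism, and $M$ is again a filtered object. Its associated graded object is
\[
U'=(\gr L,\ \gr B,\ (1+\xi)\gr C).
\]

\emph{Step 3: $\dim\End(U')<\dim\End(U)$.} In this step degrees refer to the old grading. We have
\[
\End(U')=\{\eta\in\gr\fh^B:\ (1+\xi)^{-1}\eta(1+\xi)\in\gr\fh^C\}.
\]
The lowest terms of such elements $\eta$ span a subspace of $\End(U)$ of dimension $\dim\End(U')$. It suffices to show that this subspace is proper.

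Let $\xi_{(\alpha)}$ be the lowest term of $\xi$, of degree $\alpha$. Let $U_i$ be the source of one of the symbols occurring in it, and let $e$ be the projection onto $U_i$. Suppose $e$ is the lowest term of some $\eta\in\End(U')$. The term of degree $\alpha$ in $(1+\xi)^{-1}\eta(1+\xi)$ is $\eta_{(\alpha)}+[e,\xi_{(\alpha)}]$. So $[e,\xi_{(\alpha)}]$ vanishes in $\Ext(U,U)$. But it is a combination of the symbols of the $\xi_l$ with coefficients $0,\pm1$, not all zero. This contradicts their independence.

Step 3 contradicts the choice of the filtration, so $g=1$.
\end{proof}

\begin{proposition}\label{pr:distinct}
Let $U$ and $U'$ be graded indecomposables of admissible type. Then $\End(\tilde U)$ is local with residue field $\kappa$. If $\tilde U\cong\tilde U'$, then $U'$ is a shift of $U$.
\end{proposition}

\begin{proof}
The symbol of a morphism is a morphism. So by Proposition~\ref{pr:graded}(2), $\End(\tilde U)$ lies in $F^0\fh$. Its elements of positive degree form a nilpotent ideal with quotient $\kappa$. This proves the first claim. We prove the second in three cases.

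\emph{Case 1: $R=R_0$.} We may take $\tilde U=U$ and $\tilde U'=U'$. Decompose an isomorphism and its inverse into homogeneous components. Two components of opposite degrees must have a non-zero product in $\End(U)_0=\kappa$. Hence $U'$ is a shift of $U$.

\emph{Case 2: $\kappa$ is finite.} First let $U,U'$ satisfy the hypothesis of Proposition~\ref{pr:graded}(4), and take a non-zero morphism $U\to U'$ of degree $i$. Lift it to $\beta\in F^i\fh^B$ and to $\beta'\in F^i\fh^C$. Since $\Ext(U,U')$ vanishes in degrees greater than $i$,
\[
\beta-\beta'\in F^{>i}\fh=F^{>i}\fh^B+F^{>i}\fh^C.
\]
So we can correct the two lifts to make them equal. It follows that $|\Hom(\tilde U,\tilde U')|=|\Hom(U,U')|$.

Now fix an admissible type $(\bb,\bc)$ of rank $n$, and assume the claim in smaller ranks. Let $Y=\bigoplus U_i^{\oplus\mu_i}$ have this type, where no two of the indecomposables $U_i$ are shifts of each other. Put $\tilde Y=\bigoplus\tilde U_i^{\oplus\mu_i}$. By induction, the $\tilde U_i$ are pairwise non-isomorphic. So $\End(\tilde Y)$ and $\End(Y)$ have the same cardinality and the same semisimple quotient $\prod\operatorname{Mat}_{\mu_i}(\kappa)$. They therefore have the same number of units.

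Since $|GL_n(R)|=|GL_n(R_0)|$, the orbits of $\tilde Y$ and $Y$ have equal size. As the multiplicities $(\mu_i)$ vary, the orbits of the $Y$ partition $\Fl_\bb(R_0)\times\Fl_\bc(R_0)$, by Proposition~\ref{pr:lift} and Case 1. The orbits of the $\tilde Y$ cover $\Fl_\bb(R)\times\Fl_\bc(R)$, which has the same cardinality. So they are distinct.

\emph{Case 3: $R$ is arbitrary.} If $\operatorname{char}\kappa=0$, then $R\cong R_0$ by Cohen's structure theorem. Let $\operatorname{char}\kappa=p$, and suppose $U,U'$ give a counterexample. The fact that they are indecomposable and not shifts of each other is expressed by the following conditions: $\End(U)_0$ and $\End(U')_0$ are one-dimensional, and all products
\[
\Hom(U',U)_{-j}\times\Hom(U,U')_j\to\End(U)_0
\]
vanish. These conditions are unaffected by field extension.

There is a flat local extension of $R$ with maximal ideal generated by $\pi$ and with residue field $\bar\kappa$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. So we may assume $\kappa=\bar\kappa$. Then
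\[
R\cong W_m(\kappa)[t]/(t^m,\ p-t\,u(t))
\]
for some polynomial $u$ over the truncated Witt vectors, with $t$ corresponding to $\pi$. Conversely, for any perfect field and any $u$ this formula defines a chain ring of length $m$, since $W(\kappa)[[t]]/(p-tu)$ is a discrete valuation ring with uniformizer $t$.

Fix the degrees of the basis vectors of $U$ and $U'$. The counterexample then consists of finitely many Witt coordinates. They describe $u$, the adapted bases splitting the flags, the isomorphism and its inverse, and the multipliers of $t^m$ and $p-tu$ in the required identities. All the conditions on these coordinates are constructible over $\mathbb F_p$. By the Nullstellensatz they have a solution in a finite field. This contradicts Case 2.
\end{proof}

Theorem~\ref{th:orbits} follows from Propositions~\ref{pr:graded}(1), \ref{pr:lift} and~\ref{pr:distinct}, together with the Krull--Schmidt theorem.

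\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:list}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose there are finitely many orbits. Fix the ranks of a proper non-zero member of each of the first two flags. For $x\in R$, choose these members to be $Re_1\oplus B'$ and $R(e_1+xe_2)\oplus C'$, where $B',C'$ are fixed coordinate submodules of $Re_3\oplus\dots\oplus Re_n$. The quotient of $R^n$ by their sum is $R/(x)\oplus R^h$, with $h$ independent of $x$. Its $h$-th Fitting ideal is $(x)$.

So $R$ has finitely many principal ideals, and hence finitely many ideals. It is therefore a finite product of Artinian local rings. A factor with finite residue field is finite. A factor with infinite residue field has $\dim\mathfrak m/\mathfrak m^2\le1$, so it is a chain ring. This proves that (1) is necessary.

An orbit over a product of rings is a tuple of orbits over the factors. Also, condition (2) for $m$ implies condition (2) for all smaller lengths. We may therefore assume that $R$ is a chain ring of length $m$ with infinite residue field $\kappa$. By Krull--Schmidt cancellation, a tuple is of infinite type over $R$ as soon as one of its summands is.

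Let $m=1$. Finite type over $\bar\kappa$ implies finite type over $\kappa$, by the Noether--Deuring theorem. In the opposite case some summand has $Q\le0$, so its multiple flag variety has no dense orbit. The $\kappa$-points of this variety are Zariski dense, so they meet infinitely many orbits.

Let $m\ge2$ and $k\ge3$. Then (2) fails, since the tuple has at least four non-trivial members. There is a summand of rank $2$ whose non-trivial part consists of three lines. Take the lines spanned by $e_1$, $e_1+\pi e_2$ and $e_1+x\pi e_2$. An isomorphism between two such triples multiplies the three generators by units that agree modulo $\pi$. Comparing determinants of pairs of generators shows that $x\bmod\pi$ is an invariant. So there are infinitely many orbits.

Let $m\ge2$ and $k=2$. An admissible pair is of finite type over $R$ by Theorem~\ref{th:orbits}. For any other pair, $(\bn_m,\bb,\bc)$ has a summand as in \eqref{eq:imag}. This summand is the minimal imaginary root of a quiver of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$, with arrows pointing to the centre. By \cite{DR}, this quiver has a family of simple regular representations of that dimension, indexed by $\PP^1(\kappa)$ with three points removed, with no non-zero morphisms between distinct members. They are indecomposable, so all their arrows are injective. Thus they are triples of flags $(V;A,B,C)_\lambda$.

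Put $V_j=A_j$ for $0\le j\le m$, with $V_j=0$ for $j<0$ and $V_j=V$ for $j>m$. This defines bundles $N_\lambda$ with $H_{-m}=0$, so $\Hom(N_\lambda,N_\mu)=0$ for $\lambda\ne\mu$. Hence also $\Hom(N_\lambda,N_\mu(j))=0$ for $j\le0$. By Lemma~\ref{lm:functor}, every morphism between lifts of $\bar N_\lambda$ and $\bar N_\mu$, in either direction, raises the filtration. These lifts are therefore not isomorphic.
\end{proof}

The last construction also works over a finite residue field, where it gives at least $|\kappa|-2$ orbits. Together with Theorem~\ref{th:orbits}, this proves Corollary~\ref{cor}.

\begin{proof}[Proof of Theorem~\ref{th:list}]
Remove from a triple in \eqref{eq:imag} a composition with at most $m$ parts. A pair fails to be admissible exactly when it has one of the resulting pairs as a summand:
\[
\begin{array}{ll}
m\ge2:&\{(1^4),(1^4)\},\quad\{(2^3),(1^6)\};\\
m\ge3:&\{(1^3),(1^3)\},\quad\{(3^2),(1^6)\};\\
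m\ge4:&\{(2^2),(1^4)\};\\
m\ge6:&\{(3^2),(2^3)\}.
\end{array}
\]
This excludes $q\ge4$. For $q=3$, admissibility means that $m=2$ and that $r\le5$ or $\min(\bb)=1$. For $q=2$, the excluded cases are these:
\begin{itemize}
\item $m\ge3$, $\min(\bb)\ge3$ and $r\ge6$;
\item $m\ge4$, $\min(\bb)\ge2$ and $r\ge4$;
\item $m\ge6$, $\min(\bb)\ge3$, $r=3$ and $\min(\bc)\ge2$.
\end{itemize}
The remaining cases are those listed in the theorem.
\end{proof}

\section{Proof of Theorem~\ref{th:groups}}\label{sec:groups}

Central isogenies are surjective on $R$-points, so we may take $G$ to be adjoint. We regard $G(R)$ and $(G/P_i)(R)$ as varieties over $\kappa$. Let $\fn_i$ be the nilradical of the Lie algebra $\fp_i$ of $P_i$, and let $\langle\,,\rangle$ also denote the Killing form.

\subsection{Necessity}

Suppose a group $\mathcal G$ has finitely many orbits on a variety $Y$, and a torus $S$ acts compatibly on both. Then $\mathcal G^S$ has finitely many orbits on $Y^S$. This is Richardson's tangent space argument: at a fixed point $y$, the tangent space of $(\mathcal Gy)^S$ is $(\operatorname{Lie}\mathcal G)^S\cdot y$, so $\mathcal G^Sy$ is open in $(\mathcal Gy)^S$.

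Taking $S=Z(L)^\circ$, we see that finiteness passes to $L/Z(L)$ acting on $\prod_iL/(L\cap P_i')$. Choose the $P_i'$ to be standard, and let the roots of $L$ be the highest root and its negative. Then $L/Z(L)=PGL_2$ and every factor is $\PP^1$. By Theorem~\ref{th:main}, $k=2$ and $R\cong\kappa[t]/(t^m)$.

It now suffices to prove \eqref{eq:crit} when $L=G$ is an arbitrary adjoint semisimple group. Let $\nu$ attain $\delta=\delta_m(G)$. Using the Weyl group and translations by $m$ times the coroot lattice, arrange that $0\le\langle\alpha,\nu\rangle\le m$ for all $\alpha>0$. Let $u$ be the number of roots with $\langle\alpha,\nu\rangle=m$.

Let $S=\mathbb G_m$ act through $\nu$ and by rescaling $t$, so that $t^j\fg_\alpha$ has weight $\langle\alpha,\nu\rangle-j$. Then $\dim G(R)^S=\dim G-\delta-2u$. Conjugate each $P_i$ so that it contains the negative Borel subgroup. The base point of $(G/P_i)(R)$ is then fixed, and the fixed locus is smooth there, of dimension at least $\dim G/P_i-u$. Finiteness gives
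\[
\dim G/P_1+\dim G/P_2-2u\le\dim G-\delta-2u,
\]
which is \eqref{eq:crit}.

\subsection{Higgs fields}

From now on assume \eqref{eq:crit}. All the data are defined over $\QQ$, so we may take $\kappa=\CC$. For a field $F\supset\CC$, a rational coweight $\mu$ and $\rho\in\QQ$, put
\[
\fg_{\mu,\rho}=\bigoplus_\alpha t^{\lceil\rho-\langle\alpha,\mu\rangle\rceil}\fg_\alpha(F[[t]]).
\]
The sum runs over the roots and $0$. The first lemma is a standard property of these Moy--Prasad lattices; compare \cite{AD}.

\begin{lemma}\label{lm:MP}
Let $X\in\fg(F((t)))$, and suppose all eigenvalues of $\ad X$ have valuation at least $\rho$. Then $X$ is $G(F((t)))$-conjugate into some $\fg_{\mu,\rho}$. Hence, for a suitable root $\tau$ of $t$, it is $G(F((\tau)))$-conjugate into $t^\rho\fg(F[[\tau]])$.
\end{lemma}

\begin{proof}
Over a finite Galois extension, $X$ lies in a split Borel subalgebra. So it lies in the lattice of depth $\rho$ at some point of the Bruhat--Tits building over that extension. The set of such points is closed, convex and Galois-stable, and therefore contains a Galois-fixed point. The extension is tame, so the fixed points form the building over $F((t))$ \cite[Chapter 12]{KP}. Conjugate this point into the standard apartment. The conditions on $\mu$ are rational linear inequalities, so $\mu$ can be taken rational. For the last statement, conjugate by $t^\mu$.
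\end{proof}

\begin{lemma}\label{lm:higgs}
Let $\Psi\in\fg(\CC(s))$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] For each $x\in\CC$, it is $G(\CC((s-x)))$-conjugate to an element of $\fg(\CC[[s-x]])$. The constant term of this element lies in $G\cdot\fn_1$ if $x=0$, and in $G\cdot\fn_2$ if $x=1$.
\item[(b)] The eigenvalues of $\ad\Psi$ are $O(|s|^{1-1/m})$ as $s\to\infty$.
\end{enumerate}
Then $\Psi$ is nilpotent.
\end{lemma}

\begin{proof}
Choose a minimal parabolic subgroup $P$ over $\CC(s)$ among those whose Lie algebra contains $\Psi$. After conjugation, $P$ is standard. Let $L$ be its Levi factor, and replace $\Psi$ by its projection to $\operatorname{Lie}L$. The eigenvalues do not change.

By the Iwasawa decomposition, the conjugating elements in (a) can be taken in $P(\CC((s-x)))$. By the Bruhat decomposition, the projection then satisfies (a) for $L$ and suitable parabolic subgroups $L\cap P_i'$. Its central component is a polynomial in $s$. This polynomial is constant by (b) and vanishes at $0$, so it is zero. If $L=T$ we are done. Otherwise replace $G$ by $L/Z(L)$. We may thus assume that $\Psi$ lies in no proper parabolic subalgebra over $\CC(s)$, and we seek a contradiction.

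Let $z$ be the local coordinate $s-x$ at $x\in\CC$, and $1/s$ at $\infty$. By (b) and Lemma~\ref{lm:MP}, at $\infty$ the element $z\Psi$ is conjugate into some $\fg_{\mu,1/m}$. Choose an integral coweight $\nu$ lying in a common closed alcove with $m\mu$. For an integer $j$, the inequality $\langle\alpha,m\mu\rangle\ge j$ implies $\langle\alpha,\nu\rangle\ge j$. Therefore $\fg_{\mu,1/m}\subset\fg_{\nu/m,1/m}$.

Define a bundle of Lie algebras $\mathcal A$ on $\PP^1$, with generic fibre $\fg(\CC(s))$, by prescribing its completed stalks. They are the conjugates, by the elements chosen above, of the following lattices:
\begin{itemize}
\item $\fp_1+z\fg[[z]]$ at $0$, and $\fp_2+z\fg[[z]]$ at $1$;
\item $\fg_{\nu/m,0}$ at $\infty$;
\item $\fg[[z]]$ elsewhere, with no conjugation at the points where $\Psi$ is regular.
\end{itemize}
Conjugation has determinant $1$ on $\fg$. So by Riemann--Roch and \eqref{eq:crit},
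\[
\chi(\mathcal A)=\dim G-\dim G/P_1-\dim G/P_2-\#\{\alpha>0:m\nmid\langle\alpha,\nu\rangle\}\ge0.
\]
The Killing duals of the three special lattices are $z^{-1}\fn_1+\fg[[z]]$, $z^{-1}\fn_2+\fg[[z]]$ and $z^{-1}\fg_{\nu/m,1/m}$. Hence $\theta=\Psi\,ds/(s(1-s))$ is a non-zero section of $\mathcal A^*\otimes\Omega^1$. By Serre duality, $h^0(\mathcal A)\ge h^0(\mathcal A^*\otimes\Omega^1)$. So the map
\[
H^0(\mathcal A)\oplus\CC\to H^0(\mathcal A^*\otimes\Omega^1),\qquad(\xi,c)\mapsto[\xi,\theta]-c\,\theta
\]
has a non-zero kernel. We obtain $\xi\ne0$ with $[\xi,\Psi]=c\Psi$.

If $\xi$ is nilpotent, then $c=0$, and $\Psi$ lies in the Jacobson--Morozov parabolic subalgebra of $\xi$. Suppose $\xi$ is not nilpotent. The eigenvalues of $\ad\xi$ are constant, since it is an endomorphism of $\mathcal A$. Choose a $\QQ$-linear map $\CC\to\QQ$ which is non-zero on some eigenvalue and nonnegative on $c$. It turns the generalized eigenspaces into a non-trivial $\QQ$-grading of $\fg(\CC(s))$, and $\Psi$ lies in the nonnegative part. In both cases $\Psi$ lies in a proper parabolic subalgebra, a contradiction.
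\end{proof}

We also need the following fact. Let $\OO_x$ be the local ring of $x\in\PP^1$.
\begin{enumerate}
\item[(C)] For every $g\in G(\CC(s)((\tau)))$ and every $x\in\PP^1$, the coset $g\,G(\CC(s)[[\tau]])$ contains an element $g_x\in G(\OO_x((\tau)))$.
\end{enumerate}
Indeed, the affine Grassmannian is ind-projective, so a $\CC(s)$-point of it extends to $\PP^1$. The projection from the loop group to the affine Grassmannian is Zariski locally trivial \cite{Fal}.

\begin{lemma}\label{lm:small}
Let $X_i\in\fg(\CC((t)))$ be conjugate into $\fn_i(\CC((t)))$ for $i=1,2$. Suppose that
\[
X_1\in t^{1-m}\fg(\CC[[t]]),\qquad X_1+X_2\in t\,\fg(\CC[[t]]).
\]
Put $Z=X_1-s(X_1+X_2)\in\fg(\CC(s)((t)))$. Then all eigenvalues of $\ad Z$ have positive valuation.
\end{lemma}

\begin{proof}
Suppose the least valuation is $-a\le0$. By Lemma~\ref{lm:MP} there is $g\in G(\CC(s)((\tau)))$ with $\Ad(g^{-1})t^aZ\in\fg(\CC(s)[[\tau]])$. The reduction $\Psi$ of this element modulo $\tau$ is not nilpotent. We check the hypotheses of Lemma~\ref{lm:higgs}, which gives a contradiction.

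For $x\in\CC$, the element $\Ad(g_x^{-1})t^aZ$ lies in $\fg(\OO_x[[\tau]])$, and its reduction is $G(\CC(s))$-conjugate to $\Psi$. For $x=0$, its value at $s=0$ is conjugate to $t^aX_1$. This value is thus a $\CC[[\tau]]$-point of the closed cone $G\cdot\fn_1$, and so its reduction lies in that cone. The same argument applies at $x=1$, where $Z$ has the value $-X_2$. This proves (a).

Let $f$ be a homogeneous invariant polynomial of degree $d$ on $\fg$. The coefficient of $s^j$ in $f(Z)$ has valuation at least $j+(1-m)(d-j)$. Since $a\ge0$, it can contribute to $f(\Psi)$ only if this number is at most $0$, that is, only if $j\le d(1-1/m)$. Applying this to the coefficients of the characteristic polynomial proves (b).
\end{proof}

\subsection{Sufficiency}

Let $\partial$ be a derivation of the field $\CC$. Extend it to $F=\CC(s)$ by $\partial s=0$, and to Laurent series in $\tau$ coefficientwise. For $F=\CC$ or $\CC(s)$, say that $g\in G(F((\tau)))$ \emph{contracts} $X\in\fg(F((\tau)))$ if $\Ad(g^{-1})X\in\tau\fg(F[[\tau]])$. In that case put
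\[
c(X)=\text{the coefficient of $\tau^0$ in }\langle X,\ \partial g\cdot g^{-1}\rangle.
\]
This does not depend on $g$. Indeed, by the Cartan decomposition any other contracting element has the form $gh\tau^\lambda h'$, with $h,h'\in G(F[[\tau]])$ and $\lambda$ a coweight. Then $gh$ and $gh\tau^\lambda$ also contract $X$. Right multiplication by $\tau^\lambda$ does not change $\partial g\cdot g^{-1}$. Right multiplication of a contracting element $g$ by $h$ adds $\langle\Ad(g^{-1})X,\partial h\cdot h^{-1}\rangle$ to the pairing, and this lies in $\tau F[[\tau]]$. The same holds for $h'$.

Let $X_1,X_2,Z$ be as in Lemma~\ref{lm:small}. We claim that
\begin{equation}\label{eq:add}
c(X_1)+c(X_2)=0.
\end{equation}
By Lemmas~\ref{lm:small} and~\ref{lm:MP}, some $g$ contracts $Z$. Compute $c(Z)\in\CC(s)$ with the elements $g_x$ of (C). Since $\partial$ preserves each $\OO_x$, we find that $c(Z)$ is regular at every $x\in\CC$, and that $c(Z)/s$ is regular at $\infty$. So $c(Z)$ is a polynomial of degree at most $1$.

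Evaluation at $0$, $1$ and $\infty$ commutes with $\partial$. The values of $g_0$, $g_1$ and $g_\infty$ at these points contract $X_1$, $X_2$ and $X_1+X_2$, respectively. So $c(Z)$ has the value $c(X_1)$ at $0$ and the value $-c(X_2)$ at $1$, and its coefficient of $s$ is $-c(X_1+X_2)$. This coefficient is zero, because the identity contracts $X_1+X_2$. This proves \eqref{eq:add}.

Now let $Y=(G/P_1\times G/P_2)(R)$. This variety and the action of $G(R)$ on it are defined over $\QQ$. Take $y=(g_1P_1,g_2P_2)\in Y$, with $g_i\in G(\CC[[t]])$. Applying $\partial$ to the coordinates of $y$ gives a tangent vector $\partial y$. It is the class of $(\partial g_1\cdot g_1^{-1},\partial g_2\cdot g_2^{-1})$ in
\[
T_yY=\bigoplus_i\fg(R)/\Ad(g_i)\fp_i(R).
\]
The coefficient of $t^{m-1}$ in the Killing form is a perfect pairing on $\fg(R)$. Under this pairing, the covectors conormal to the orbit of $y$ are the pairs $(\varphi_1,\varphi_2)$ with $\varphi_i\in\Ad(g_i)\fn_i(R)$ and $\varphi_1+\varphi_2=0$.

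Lift $\varphi_i$ to $\Ad(g_i)\fn_i(\CC[[t]])$ and put $X_i=t^{1-m}\varphi_i$. These elements satisfy the hypotheses of Lemma~\ref{lm:small}. For a suitable coweight $\lambda$, the element $g_i\tau^\lambda$ contracts $X_i$. So the value of the covector on $\partial y$ is $c(X_1)+c(X_2)$, which is zero. Thus $\partial y$ is tangent to the orbit of $y$, for every $y$ and every $\partial$.

Finally, let $Y'$ be an irreducible component of the locally closed subset of $Y$ on which the orbits have dimension $d$. It is $G(R)$-stable and defined over $\bar\QQ$. Choose $y\in Y'$ generic over $\bar\QQ$. As $\partial$ varies, the vectors $\partial y$ fill $T_yY'$. Hence $\dim Y'=d$, and $Y'$ is a single orbit. There are finitely many such components, which completes the proof. \qed

\end{document}
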